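\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\g{\mathfrak{g}}
\newcommand\frM{\mathfrak{M}}
\newcommand\frK{\mathfrak{K}}
\newcommand\frZ{\mathfrak{Z}}
\newcommand\frB{\mathfrak{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\bx{\mathbf{x}}
\newcommand\bd{\mathbf{d}}
\newcommand\bs{\mathbf{s}}
\newcommand\rat{\mathrm{rat}}
\newcommand\rss{\mathrm{ss}}
\newcommand\ab{\mathrm{ab}}
\newcommand\eval{\mathrm{eval}}
\newcommand\ot{\otimes}
\newcommand\pa{\partial}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\la{\lambda}
\newcommand\Ga{\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ev}{ev}
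\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rmH}{H}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Extensions and blocks for equivariant map algebras]{An elementary approach to extensions and blocks for equivariant map algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group act on an affine scheme of finite type and on a reductive Lie algebra. Neher and Savage showed that extensions between irreducible evaluation representations of the associated equivariant map algebra are determined one orbit at a time, and computed them at each orbit.

We prove the reduction to one orbit by applying a derivation to a single identity between brackets. The argument uses only linear algebra and Schur's Lemma. We also give short proofs of the formula at one orbit and of the block decomposition of the category of finite-dimensional representations, the latter without the hypothesis of extension-locality.
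\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When a finite group $\Ga$ acts on an affine scheme $X$ and on a finite-dimensional Lie algebra $\g$, the equivariant regular maps $X \to \g$ form a Lie algebra $\frM$, called an \emph{equivariant map algebra}. Current algebras, twisted multiloop algebras and the Onsager algebra all arise in this way. By a theorem of Neher, Savage and Senesi \cite{NSS}, an irreducible finite-dimensional $\frM$-module is, up to a one-dimensional twist, a tensor product $\bigotimes_x V_x$ of modules obtained by evaluating at points $x$ in distinct $\Ga$-orbits.

Extensions between such modules were studied for current algebras in \cite{FM,CG} and for arbitrary untwisted map algebras in \cite{Kod}. Blocks for loop algebras and their twisted versions were found in \cite{CM,Sen}. The general case, with $X$ of finite type and $\g$ reductive, is due to Neher and Savage. Their main theorem \cite[Th.~3.7]{NS} expresses $\Ext^1_\frM(\bigotimes_x V_x, \bigotimes_x V'_x)$ in terms of the spaces $\Ext^1_\frM(V_x,V'_x)$. They compute these spaces in \cite[Th.~3.9]{NS}, and they deduce the block decomposition in \cite[Th.~5.19]{NS} under a hypothesis called extension-locality. Auger and Lau \cite{AL} carried these results over to twisted current algebras and stated that the hypothesis always holds (see Remark~\ref{rem:AL}).

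The difficulty in the main theorem is a vanishing statement for modules supported on several orbits. Kodera \cite{Kod} obtains it from Weyl modules. The proof in \cite{NS} combines the Hochschild--Serre spectral sequence, vanishing theorems for $\rmH^1$ and $\rmH^2$ of reductive Lie algebras, and an analysis of the abelianized kernel of the evaluation map. Spectral sequences also underlie the later treatments of the untwisted case in \cite{BDMN} and of superalgebras in \cite{CaM}.

In this paper, all of this is replaced by the identity
\[
  [e^2\al, f^2\be] = [ef\al, ef\be], \qquad \al,\be \in \frM,
\]
where $e$ and $f$ are invariant functions separating two orbits. A derivation with values in an evaluation module kills the right side. The resulting relation lets us write down a vector showing that the derivation is inner (Proposition~\ref{prop:vanishing}). The main theorem (Theorem~\ref{theo:reduction}) follows at once, and its proof makes no use of the structure of $\g$, of the kernel of evaluation, or of the finite generation of the coordinate ring. We go on to prove the other two theorems of \cite{NS} mentioned above, so that the whole passage from irreducible modules to blocks is covered. No result of \cite{NS} or \cite{AL} is assumed.

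Section~\ref{sec:EMA} fixes terminology for evaluation representations, and Section~\ref{sec:coh} does the same for derivations and extensions. The results on extensions are proved in Section~\ref{sec:ext}. They are applied to blocks in Section~\ref{sec:blocks}.

\subsection*{Notation}
The ground field $k$ is algebraically closed of characteristic zero. We write $X = \Spec A$, with $A$ a finitely generated commutative unital $k$-algebra, and $X_\rat$ for the set of maximal ideals of $A$. The Lie algebra $\g$ is finite-dimensional and reductive. For any Lie algebra $L$ we put $L' = [L,L]$ and $L_\ab = L/L'$. If $L$ is reductive, then $L_\rss = L'$ and $L_\ab$ is identified with the center. The one-dimensional module given by $\la \in L_\ab^*$ is $k_\la$, and $M^L$ is the space of vectors of a module $M$ killed by $L$. Modules are finite-dimensional over $k$, with the exception of ideals of $L$ and their quotients.

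\section{Equivariant map algebras and evaluation representations} \label{sec:EMA}

Let the finite group $\Ga$ act on $A$ and $\g$ by automorphisms, and set
\[
  \frM = (\g \ot A)^\Ga, \qquad R = A^\Ga.
\]
The bracket of $\frM$ is $R$-bilinear, and $(r\al)(x) = r(x)\al(x)$ for $r \in R$, $\al \in \frM$, $x \in X_\rat$. Representations of $\frM$ are only required to be $k$-linear.

Let $X_*$ be the set of finite subsets of $X_\rat$ meeting each $\Ga$-orbit at most once. Given $\bx \in X_*$ and $x \in \bx$, the Chinese Remainder Theorem yields a function equal to $1$ on $\Ga \cdot x$ and to $0$ on the other orbits through $\bx$. Averaging it over $\Ga$ gives
\begin{equation} \label{eq:cutoff}
  e_x \in R \quad \text{with} \quad e_x(y) = \delta_{xy} \quad \text{for all } y \in \bx.
\end{equation}

For $x \in X_\rat$, the subalgebra $\g^x \subseteq \g$ fixed by the stabilizer of $x$ is reductive \cite[VII, \S1.5, Prop.~14]{Bou}. For $\bx \in X_*$, the homomorphism
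\[ \textstyle
  \ev_\bx : \frM \to \bigoplus_{x \in \bx} \g^x, \qquad \al \mapsto (\al(x))_{x \in \bx},
\]
is surjective \cite[Cor.~4.6]{NSS}. Its kernel $\frK_\bx$ depends only on $\Ga \cdot \bx$. When $\bx = \{x\}$ we write $\ev_x$ and $\frK_x$.

An \emph{evaluation module at $x$} is the pullback of a $\g^x$-module along $\ev_x$. This notion depends only on the orbit of $x$. An \emph{evaluation module} is a tensor product $V = \bigotimes_{x \in \bx} V_x$, where $\bx \in X_*$ and $V_x$ is an evaluation module at $x$. By inserting trivial factors, we can always write two evaluation modules over the same $\bx$. Note that $k_\la$ is an evaluation module if and only if $\la$ vanishes on some $\frK_\bx$.

If every $V_x$ is irreducible, then so is $V$, and the isomorphism class of $V$ determines those of the $V_x$ \cite[\S4]{NSS}. The equivariant function $\psi$ that labels $V$ in \cite{NSS,NS} records these classes. The following classification is needed only in Section~\ref{sec:blocks}.

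\begin{prop}[{\cite[Th.~5.5]{NSS}}] \label{prop:classification}
Each irreducible finite-dimensional $\frM$-module has the form $V \ot k_\la$, with $V$ an irreducible evaluation module and $\la \in \frM_\ab^*$.
\end{prop}

\section{Extensions and derivations} \label{sec:coh}

Let $L$ be any Lie algebra over $k$ and $M$ an $L$-module. A \emph{derivation} is a linear map $\pa : L \to M$ satisfying
\[
  \pa[l,l'] = l \cdot \pa(l') - l' \cdot \pa(l),
\]
and it is \emph{inner} if it has the form $l \mapsto l \cdot m$ for some $m \in M$. The space of derivations modulo inner ones is $\rmH^1(L,M)$. It is additive in $M$, and one has the standard isomorphisms (see \cite[\S7.4]{Wei})
\begin{equation} \label{eq:ext}
  \Ext^1_L(V,V') \cong \rmH^1(L,\Hom_k(V,V')), \qquad \rmH^1(L,k_0) \cong L_\ab^*.
\end{equation}

The next lemma is used only for the formula at one orbit, Theorem~\ref{theo:one-orbit}. It is a well-known consequence of the theory of Hochschild and Serre \cite{HS}, compare \cite[\S2]{NS}. We prove it by hand.

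\begin{lem} \label{lem:restriction}
Let $K$ be an ideal of $L$ with $K \cdot M = 0$. Assume that
\begin{enumerate}
  \item \label{it:central} some $z \in L$ acts on $M$ as the identity and satisfies $[z,L] \subseteq K$, or
  \item \label{it:ss} $L/K$ is finite-dimensional and semisimple.
\end{enumerate}
Then restriction to $K$ induces an isomorphism $\rmH^1(L,M) \cong \Hom_{L/K}(K_\ab,M)$.
\end{lem}

\begin{proof}
Since $K \cdot M = 0$, a derivation restricts to an $L$-module map $K \to M$, an inner derivation restricts to zero, and every $L$-module map $\varphi : K \to M$ kills $K'$. We must show that every such $\varphi$ extends to a derivation, and that a derivation $\pa$ vanishing on $K$ is inner.

In case \eqref{it:central}, the map $l \mapsto \varphi([z,l])$ is a derivation by the Jacobi identity, and its restriction to $K$ is $z \cdot \varphi = \varphi$. Moreover $0 = \pa[z,l] = \pa(l) - l \cdot \pa(z)$, so $\pa$ is inner.

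In case \eqref{it:ss}, $\Ker \varphi$ is an ideal of $L$ of finite codimension. By Levi's Theorem, the abelian ideal $K/\Ker\varphi$ of $L/\Ker\varphi$ has a complementary subalgebra. Extending $\varphi$ by zero on this subalgebra gives a derivation. Finally, $\pa$ descends to $L/K$ and so is inner by Whitehead's First Lemma.
\end{proof}

\section{Extensions between irreducible representations} \label{sec:ext}

We begin with the vanishing statement on which the main theorem rests. The modules in it need not be irreducible.

\begin{prop}[Two factors without invariants] \label{prop:vanishing}
Let $M = \bigotimes_{w \in \bx} M_w$ be an evaluation module. If $M_x^\frM = 0$ and $M_y^\frM = 0$ for two distinct points $x,y \in \bx$, then $\rmH^1(\frM,M) = 0$.
\end{prop}

\begin{proof}
For $\al \in \frM$, let $\al_x$ and $\al_y$ be the operators on $M$ given by the action of $\al$ on the factor $M_x$ alone and on the factor $M_y$ alone. Put $e = e_x$ and $f = e_y$, as in \eqref{eq:cutoff}. Then $e^2\al$, $f^2\al$ and $ef\al$ act on $M$ as $\al_x$, $\al_y$ and $0$, respectively. Applying a derivation $\pa : \frM \to M$ to $[e^2\al,f^2\be] = [ef\al,ef\be]$ therefore gives
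\begin{equation} \label{eq:key}
  \al_x\, \pa(f^2\be) = \be_y\, \pa(e^2\al) \qquad \text{for all } \al,\be \in \frM.
\end{equation}

As $M_x^\frM = 0$, there are $\al^1,\dots,\al^n \in \frM$ for which the map $M_x \to M_x^{\oplus n}$, $v \mapsto (\al^i \cdot v)_i$, is injective. A linear left inverse provides $p_1,\dots,p_n \in \End_k M_x$ with $\sum_i p_i \al^i_x = \Id$. We let the $p_i$ act on $M$ through the factor $M_x$, so they commute with every $\be_y$. Set $m = \sum_i p_i\, \pa(e^2\al^i)$. By \eqref{eq:key},
\[ \textstyle
  (f^2\be) \cdot m = \sum_i p_i\, \be_y\, \pa(e^2\al^i) = \sum_i p_i\, \al^i_x\, \pa(f^2\be) = \pa(f^2\be).
\]
After subtracting the inner derivation defined by $m$, we may thus assume that $\pa$ vanishes on the ideal $f^2\frM$. Then
\[
  0 = \pa[f^2\be,\al] = \be_y\, \pa(\al) \qquad \text{for all } \al,\be \in \frM.
\]
The operators $\be_y$ have no common kernel on $M$, because $M_y^\frM = 0$. Hence $\pa = 0$.
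\end{proof}

\begin{theo}[Reduction to one orbit] \label{theo:reduction}
Let $\bx \in X_*$ be nonempty, and let $V = \bigotimes_{x \in \bx} V_x$ and $V' = \bigotimes_{x \in \bx} V'_x$ be evaluation modules with irreducible, possibly trivial, factors. Put $\bd = \{x \in \bx : V_x \not\cong V'_x\}$.
\begin{enumerate}
  \item \label{it:many} If $|\bd| \ge 2$, then $\Ext^1_\frM(V,V') = 0$.
  \item \label{it:one} If $\bd = \{x_0\}$, then $\Ext^1_\frM(V,V') \cong \Ext^1_\frM(V_{x_0},V'_{x_0})$.
  \item \label{it:none} If $\bd = \varnothing$, so that $V \cong V'$, then
  \[ \textstyle
    (\frM_\ab^*)^{|\bx|-1} \oplus \Ext^1_\frM(V,V) \cong \bigoplus_{x \in \bx} \Ext^1_\frM(V_x,V_x).
  \]
\end{enumerate}
\end{theo}

\begin{proof}
For $x \in \bd$, let $N_x = \Hom_k(V_x,V'_x)$. For $x \notin \bd$, identify $V'_x$ with $V_x$ and write $\End_k V_x = k_0 \oplus N_x$, where $N_x$ is the submodule of endomorphisms of trace zero. In both cases $N_x$ is an evaluation module at $x$, and $N_x^\frM = 0$ by Schur's Lemma. Expanding the tensor product gives
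\[
  \Hom_k(V,V') \cong \bigotimes_{x \in \bx} \Hom_k(V_x,V'_x) \cong \bigoplus_{\bd \subseteq \bs \subseteq \bx}\ \bigotimes_{x \in \bs} N_x.
\]
By Proposition~\ref{prop:vanishing}, the summands with $|\bs| \ge 2$ contribute nothing to $\rmH^1$. In view of \eqref{eq:ext}, this proves \eqref{it:many} and \eqref{it:one}. If $\bd = \varnothing$, it gives
\[ \textstyle
  \Ext^1_\frM(V,V) \cong \frM_\ab^* \oplus \bigoplus_{x \in \bx} \rmH^1(\frM,N_x).
\]
Since $\Ext^1_\frM(V_x,V_x) \cong \frM_\ab^* \oplus \rmH^1(\frM,N_x)$ for each $x$, part \eqref{it:none} follows.
\end{proof}

\begin{rem}
Theorem~\ref{theo:reduction} is \cite[Th.~3.7]{NS}, where $\Ga \cdot \bd$ is the set on which the labels $\psi$ and $\psi'$ of $V$ and $V'$ differ. The case of trivial $\Ga$ and semisimple $\g$ is \cite[Th.~3.6]{Kod}. The expansion of the tensor product follows \cite{NS}, with the trace taking the place of complete reducibility.

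The simplification lies in Proposition~\ref{prop:vanishing}, which replaces \cite[Prop.~3.6]{NS} and the results leading up to it. Its proof imitates the degree one K\"unneth formula for a direct product of Lie algebras. The relation \eqref{eq:key} makes this possible even though $\frM$ is not a product. The $R$-bilinearity of the bracket is also used in \cite[Prop.~3.3]{NS}, to study $\frK_\bx/\frK_\bx'$. Here it is, together with \eqref{eq:cutoff}, all that we need from $\frM$. In particular, Theorem~\ref{theo:reduction} holds with the same proof when $\g$ is not reductive or $A$ is not finitely generated, the points of $\bx$ being $k$-rational.
\end{rem}

The terms on the right in Theorem~\ref{theo:reduction} are given by the following formula, which is \cite[Th.~3.9]{NS}. We use the same two ideals as the original proof.

\begin{theo}[Extensions at one orbit] \label{theo:one-orbit}
Let $V$ and $V'$ be irreducible evaluation modules at $x \in X_\rat$, on which the center $\g^x_\ab$ acts by $\la$ and $\la'$. Put $\frZ_x = \ev_x^{-1}(\g^x_\ab)$. Then
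\[
  \Ext^1_\frM(V,V') \cong
  \begin{cases}
    \Hom_{\g^x}(\frK_{x,\ab}, V^* \ot V') & \text{if } \la \ne \la', \\
    \Hom_{\g^x_\rss}(\frZ_{x,\ab}, V^* \ot V') & \text{if } \la = \la'.
  \end{cases}
\]
If $\g^x$ is semisimple, then $\frZ_x = \frK_x$ and the two expressions coincide.
\end{theo}

\begin{proof}
The center $\g^x_\ab$ acts on $M = V^* \ot V'$ by $\la' - \la$. If $\la \ne \la'$, choose $z \in \frZ_x$ with $(\la'-\la)(z(x)) = 1$ and apply Lemma~\ref{lem:restriction}\eqref{it:central} with $K = \frK_x$. If $\la = \la'$, then $\frZ_x \cdot M = 0$ and $\frM/\frZ_x \cong \g^x_\rss$, so Lemma~\ref{lem:restriction}\eqref{it:ss} applies with $K = \frZ_x$.
\end{proof}

It remains to deal with the twists $k_\la$ that are not evaluation modules. Once again we move a function from one side of a bracket to the other.

\begin{prop} \label{prop:eigenspaces}
For every finite-dimensional representation $\rho : \frM \to \End_k E$, there is an $\bx \in X_*$ such that the generalized eigenspaces of $\rho(z)$ are submodules of $E$ for all $z \in \frK_\bx$.
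\end{prop}

\begin{proof}
Consider the ideal $J = \{r \in R : \rho(r\frM') = 0\}$ of $R$. Choose $\al^1,\dots,\al^n \in \frM$ whose images span $\rho(\frM)$. If $r \in R$ satisfies $\rho(r\al^i) = 0$ for all $i$, then
\[
  [\rho(\al^i),\rho(r\be)] = [\rho(r\al^i),\rho(\be)] = 0 \qquad \text{for all $i$ and all } \be \in \frM.
\]
Thus $\rho(r\frM)$ commutes with $\rho(\frM)$, that is, $r \in J$. So $J$ contains the kernel of a linear map $R \to (\End_k E)^{\oplus n}$, and $R/J$ is finite-dimensional.

The zero set $Y \subseteq X_\rat$ of $J$ is $\Ga$-stable. It consists of finitely many orbits, because the functions \eqref{eq:cutoff} attached to points of $Y$ in distinct orbits are linearly independent modulo $J$. Let $\bx$ be a set of representatives of these orbits, and let $I \subseteq A$ be the ideal of functions vanishing on $Y$. By the Nullstellensatz, $I^m \subseteq JA$ for some $m \ge 1$. Any $z \in \frK_\bx$ lies in $\g \ot I$, so
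\[
  (\ad z)^m \frM \subseteq (\g \ot JA)^\Ga = J\frM,
\]
where the equality comes from averaging over $\Ga$. Hence $(\ad z)^{m+1}\frM \subseteq J\frM' \subseteq \Ker \rho$. The claim now follows by taking $N$ large in the identity
\[
  (\rho(z)-c)^N \rho(\al) = \sum_{j=0}^N \binom{N}{j} \rho\big((\ad z)^j\al\big)\,(\rho(z)-c)^{N-j}, \qquad c \in k,\ \al \in \frM. \qedhere
\]
\end{proof}

\begin{theo}[Extension-locality] \label{theo:locality}
Let $V$ and $V'$ be evaluation modules, and let $\la,\la' \in \frM_\ab^*$. If $k_{\la-\la'}$ is not an evaluation module, then $\Ext^1_\frM(V \ot k_\la, V' \ot k_{\la'}) = 0$.
\end{theo}

\begin{proof}
Let $0 \to V' \ot k_{\la'} \to E \to V \ot k_\la \to 0$ be exact. Take $\bx$ as in Proposition~\ref{prop:eigenspaces}, and enlarge it so that $\frK_\bx$ kills $V$ and $V'$. By hypothesis, $\la(z) \ne \la'(z)$ for some $z \in \frK_\bx$. This element acts by the scalar $\la'(z)$ on the submodule and by $\la(z)$ on the quotient. Its generalized eigenspace for $\la(z)$ is therefore a submodule of $E$ complementary to $V' \ot k_{\la'}$.
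\end{proof}

\begin{rem} \label{rem:AL}
Extension-locality was proved in \cite[\S6]{NS} for free abelian actions and for groups of order two. The general statement first appears in \cite[Th.~3.2]{AL}. The idea of iterating $\ad z$, for an element $z \in \frK_\bx$ on which the character is nonzero, occurs in both papers.

We have not quoted \cite{AL}, because its arXiv version asserts the result for every Lie subalgebra of $\g \ot A$, and in that generality it fails. Indeed, take $h,u \in \mathfrak{sl}_2$ with $[h,u] = u \ne 0$, and let
\[
  L = (kh \oplus ku) \ot k[t] \subseteq \mathfrak{sl}_2 \ot k[t^{\pm 1}], \quad
  \la(h \ot a + u \ot b) = a(0), \quad \pa(h \ot a + u \ot b) = b(0).
\]
Then $\la$ does not factor through evaluation at finitely many points of $k^\times$, while $\pa : L \to k_\la$ is a derivation that is not inner.
\end{rem}

\section{Blocks and spectral characters} \label{sec:blocks}

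Consider an abelian category whose objects have finite length. Its \emph{Ext graph} has the isomorphism classes of irreducible objects as vertices, and two distinct vertices are joined when $\Ext^1$ between them is nonzero in at least one direction. It is standard that the blocks correspond to the connected components of this graph, a block consisting of the objects whose constituents all lie in the given component (see \cite[II.7.1]{Jan}).

Let $\cF$ be the category of finite-dimensional $\frM$-modules. For $x \in X_\rat$, let $\cF_x$ be the full subcategory of modules all of whose constituents are evaluation modules at $x$. It depends only on the orbit of $x$. It is closed under extensions, so its $\Ext^1$ is $\Ext^1_\frM$.

The $\la \in \frM_\ab^*$ that vanish on some $\frK_\bx$ form a subspace, for which we fix a complement $C$. By Proposition~\ref{prop:classification}, every irreducible object of $\cF$ can be written as
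\begin{equation} \label{eq:normal-form} \textstyle
  \big( \bigotimes_{x \in \bx} V_x \big) \ot k_\la, \qquad \la \in C,
\end{equation}
since the evaluation part of a character can be absorbed into the $V_x$. The element $\la$ is unique: for $\bx$ large enough, $\frK_\bx$ acts on the module by $\la$, so the difference of two choices is an element of $C$ vanishing on $\frK_\bx$. Consequently the $V_x$ are unique up to isomorphism as well.

\begin{defin}[Spectral characters, following \cite{CM,Kod,NS}]
Let $\frB_\eval$ be the set of functions $\chi$ that assign a block of $\cF_x$ to each $x \in X_\rat$, are constant on orbits, and assign the block of the trivial module to all but finitely many $x$. The \emph{spectral character} of the module \eqref{eq:normal-form} is the pair $(\chi,\la) \in \frB_\eval \times C$, where $\chi(x)$ is the block of $V_x$ for $x \in \bx$, and is the block of the trivial module for $x \notin \Ga \cdot \bx$. We write $\cF^{\chi,\la}$ for the full subcategory of modules all of whose constituents have spectral character $(\chi,\la)$.
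\end{defin}

\begin{theo}[Block decomposition] \label{theo:blocks}
The blocks of $\cF$ are the subcategories $\cF^{\chi,\la}$, for $(\chi,\la) \in \frB_\eval \times C$.
\end{theo}

\begin{proof}
Let $V \ot k_\la$ and $V' \ot k_{\la'}$ be nonisomorphic modules of the form \eqref{eq:normal-form}. If $\la \ne \la'$, they are not joined in the Ext graph, by Theorem~\ref{theo:locality}. If $\la = \la'$, the twist cancels in \eqref{eq:ext}. By Theorem~\ref{theo:reduction}, they are then joined exactly when $V$ and $V'$ differ at a single $x \in \bx$ and $V_x$ is joined to $V'_x$ in the Ext graph of $\cF_x$.

It follows that the spectral character is constant on each component. Conversely, two irreducible modules with the same spectral character differ in finitely many factors. We can connect them by changing these factors one at a time, along paths in the Ext graphs of the $\cF_x$. Finally, every pair $(\chi,\la)$ occurs, as one sees by choosing an irreducible module in each of the finitely many nontrivial blocks $\chi(x)$, one for each orbit.
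\end{proof}

\begin{rem}
Theorem~\ref{theo:blocks} is \cite[Th.~5.19]{NS} without its hypothesis of extension-locality, as stated in \cite[\S4]{AL}. The deduction from the theorems on extensions is the one used in \cite[\S5]{NS}.
\end{rem}

\end{document}
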